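\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\n}{\noindent}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}

\title{Complex Elliptic Genera and $K$-equivalence\\ without Weak Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of C.-L. Wang's theorem that the Chern numbers preserved by
$K$-equivalence are exactly those contained in the complex elliptic genus. One vanishing
theorem, applied to one variety with a $\C^*$ action, replaces both the blow-up formula and
the weak factorization theorem.
\end{abstract}

\bigskip
\centerline{\bf \S1 Introduction and Statements}\medskip

\n Smooth proper complex varieties $X$ and $X'$ are called {\it $K$-equivalent} when some smooth
proper $Y$ has birational morphisms to both, such that the pull-backs of $K_X$ and $K_{X'}$ are
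$\Q$-linearly equivalent. Totaro \cite{Totaro} showed that the Chern numbers preserved by
classical flops are those of the complex elliptic genus. Wang \cite[Theorem D]{Wang} extended this
to all $K$-equivalences by means of a change of variable formula, which was also found by Borisov
and Libgober \cite{BL,BL2}.\par

The proofs of that formula known to us all have two steps. One first treats a blow-up with smooth
center, and then invokes the weak factorization theorem \cite{AKMW,Wlo2}. Here we need neither
step. A birational morphism $Y\to X$ gives a smooth variety $W$ with a $\C^*$ action whose two
ends are $Y$ and $X$. On $W$ there is a family of elliptic classes, depending on a complex number
$w$, whose images in $X$ vanish by Liouville's theorem. The residue of this identity at $w=0$
involves only the two ends, and it is the change of variable formula. We also prove the converse
half of Wang's theorem directly, without quoting Totaro's. Apart from textbook facts, we use only
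equivariant resolution of singularities, the localization formula, and the structure of the
rational cobordism ring.\par

We keep the normalization of \cite{Wang}. A series $f(x)=x+\cdots$ over a $\Q$-algebra defines
the genus $\varphi(X)=\int_X K_\varphi(T_X)$, where $K_\varphi(T_X)=\prod x_j/f(x_j)$ and the $x_j$
are the Chern roots of $T_X$. From now on $\varphi$ is the {\it complex elliptic genus}
\cite{Krichever,Hohn}. It takes values in $\Q[k,a,b,g_2]$ and is defined by
\begin{equation}\label{ode}
\frac{f'(x)}{f(x)}=k-\frac12\,\frac{\wp'(x)-b}{\wp(x)-a},
\end{equation}
where $\wp(x)=x^{-2}+g_2x^2/20+\cdots$ is the Weierstrass series with invariants $g_2$ and
$g_3=4a^3-g_2a-b^2$.\par

Call a value of the parameters {\it general} if $\wp$ has a period lattice $\Lambda$ of rank two
and $(a,b)=(\wp(z),\wp'(z))$ with $z\notin\Q\Lambda$. Such values are dense in $\C^4$. Fix one,
let $\sigma$ and $\zeta$ be the Weierstrass functions of $\Lambda$, and for
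$\alpha\notin\Lambda$ put
$$
\Phi(x,\alpha)=\frac{\sigma(x+\alpha)}{\sigma(x)\sigma(\alpha)},\qquad
J(x,\alpha)=\frac{\Phi(x,\alpha)}{\Phi(x,z)}
=\frac{\sigma(x+\alpha)\sigma(z)}{\sigma(x+z)\sigma(\alpha)}.
$$
Thus $J(0,\alpha)=J(x,z)=1$. With $\kappa=k+\zeta(z)$, the solution of (\ref{ode}) and Wang's
Jacobian factor are
$$
f(x)=e^{\kappa x}/\Phi(x,z),\qquad A(x,r)=e^{-(r-1)\kappa x}J(x,rz).
$$

Let $W$ be smooth and proper, and let $\sum D_i$ be a simple normal crossing (snc) divisor whose
components carry {\it labels} $\alpha_i\in\C\setminus\Lambda$. Its elliptic class is
$$
\E(W;\alpha)=\prod\nolimits_j x_j\Phi(x_j,z)\,\prod\nolimits_i J(D_i,\alpha_i),
$$
where the $x_j$ are the Chern roots of $T_W$. All classes are taken in Chow groups with complex
coefficients; one may equally read them in homology.\par\medskip

\n{\bf Theorem A} (Vanishing Theorem) {\it Let $\C^*$ act on $W$ preserving each $D_i$, and let
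$p:W\to X$ be an invariant morphism to a smooth proper variety. At a fixed point, let $m_j$ be
the weights of $T_W$ and $d_i$ the weight of $\OO(D_i)$. Suppose that
$$
w=z\sum\nolimits_j m_j+\sum\nolimits_i d_i(\alpha_i-z)
$$
is the same at all fixed points and that $w\notin\Lambda$. Then $p_*\E(W;\alpha)=0$.}\par\medskip

Here $\OO(D_i)$ has its natural linearization. So $d_i$ is the weight of the normal line of $D_i$
if the point lies on $D_i$, and is zero otherwise.\par

A {\it log resolution} $\phi:Y\to X$ is a resolution whose exceptional locus is an snc divisor
$\sum E_i$. For $X$ normal and $\Q$-Gorenstein we write $K_Y=\phi^*K_X+\sum e_iE_i$, and $X$ is
{\it log-terminal} if all $e_i>-1$.\par\medskip

\n{\bf Theorem B} (Change of Variable Formula) {\it Let $X$ be proper and log-terminal. For
general parameters, the class
$$
\phi_*\Big(\prod\nolimits_i A(E_i,e_i+1)\,K_\varphi(T_Y)\Big)
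$$
is the same for all log resolutions $\phi:Y\to X$. In particular it equals $K_\varphi(T_X)$ when
$X$ is smooth.}\par\medskip

For the converse we need one example in each dimension. For an $n$-fold $X$, let
$s_n(X)=\int_X\sum x_j^n$.\par\medskip

\n{\bf Theorem C} (Explicit $K$-equivalent Pairs) {\it For every $n\ge5$ there are $K$-equivalent
smooth projective $n$-folds $X_n$ and $X_n'$ with
$$
s_n(X_n')-s_n(X_n)=(n-5)2^n+2n+9-(-1)^n>0.
$$}

Theorems B and C give Wang's theorem.\par\medskip

\n{\bf Theorem D} (Wang) {\it
\begin{itemize}
\item[\rm(1)] A linear combination of Chern numbers is invariant under $K$-equivalence of smooth
proper varieties if and only if it is a linear combination of the coefficients of the polynomial
$\varphi(X)$. The same is true for smooth projective varieties. In either case $\varphi$
identifies the rational complex cobordism ring modulo $K$-equivalence with $\Q[k,a,b,g_2]$.
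\item[\rm(2)] The integral $\int_Y\prod A(E_i,e_i+1)K_\varphi(T_Y)$ does not depend on the log
resolution, and so extends $\varphi$ to proper log-terminal varieties. Any genus which has this
property, for some choice of power series $A(x,r)$, is a specialization of $\varphi$.
\end{itemize}}

As in \cite{Wang}, the extension in (2) is understood at general parameters, because $A(x,r)$
may have a pole where $rz\in\Lambda$. The restriction to log resolutions is that of \cite{BL},
and it is necessary (Remark 3.2).\par

The ingredients have a long history. Theorem A is a relative version, for pairs, of the rigidity
and vanishing theorems of Hirzebruch, Krichever and H\"ohn \cite{Hirzebruch,Krichever,Hohn}. We
prove it in full by the known method, which removes poles using fixed loci of finite subgroups and
goes back to Bott and Taubes \cite{BT} and to \cite{Hirzebruch}. The variety $W$ is W\l odarczyk's
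birational cobordism \cite{Wlo1}, in the form used in \cite[\S2]{AKMW}. Its construction is the
short first step in the proof of weak factorization. The hard steps, which turn its interior fixed
components into smooth blow-ups, are the ones we omit. Testing flops with $s_n$ is Totaro's idea.\par

The closest earlier work is Waelder's \cite{Waelder1,Waelder2}. He derives the formula for a
single smooth blow-up from a vanishing theorem for toric pairs, giving opposite labels to the two
ends of $\PP^1$, and then applies weak factorization. Han and K.~Liu \cite{HanLiu} treat a smooth
blow-up by localization on the deformation to the normal cone, and also apply weak factorization.
H.~Liu \cite{HLiu} compares the elliptic genera of the two ends of a $\C^*$ action whose normal
weights are all $\pm1$. To our knowledge, what is new here is to apply the vanishing theorem to
the whole cobordism and to isolate its ends by a residue in $w$.\\

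\centerline{\bf \S2 A Vanishing Theorem for Elliptic Classes}\medskip

We use the localization formula \cite[Theorem 2]{EG} in the following form. Let $M$ be a smooth
proper $\C^*$-variety, $p:M\to X$ an invariant morphism, and $\Theta$ a power series in equivariant
Chern classes of bundles on $M$. Write $u$ for the equivariant parameter and $e$ for the
equivariant top Chern class. Then
\begin{equation}\label{loc}
\sum\nolimits_{C}\,(p|_C)_*\frac{\Theta|_C}{e(N_{C/M})}=p_*\Theta,
\end{equation}
where $C$ runs over the components of the fixed locus. The right side has no negative powers of
$u$, and its constant term is the ordinary push-forward.\par

For $\omega\in\Lambda$ one has $\sigma(x+\omega)=\pm e^{\eta(\omega)(x+\omega/2)}\sigma(x)$, with
$\eta:\Lambda\to\C$ additive. Hence
\begin{equation}\label{per}
\Phi(x+\omega,\alpha)=e^{\eta(\omega)\alpha}\,\Phi(x,\alpha),\qquad
J(x+\omega,\alpha)=e^{\eta(\omega)(\alpha-z)}J(x,\alpha).
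\end{equation}
As functions of $x$, $\Phi$ has only simple poles, on $\Lambda$, and $J$ has poles only on
$-z+\Lambda$.\par\medskip

\n{\it Proof of Theorem A.} On a component $C$ of the fixed locus of $W$, split $T_W|_C$ into
weight spaces, with Chern roots $x_j$ of weight $m_j$. For $t\in\C$ put
$$
G_C(t)=\prod_{m_j=0}x_j\Phi(x_j,z)\prod_{m_j\ne0}\Phi(x_j+m_jt,z)\prod_i J(D_i+d_it,\alpha_i),
$$
expanded by Taylor's formula in the nilpotent classes $x_j$ and $D_i|_C$. Then
$G(t)=\sum_C(p|_C)_*G_C(t)$ is a meromorphic function with values in a finite dimensional
vector space. By (\ref{per}) and the hypothesis,
\begin{equation}\label{quasi}
G(t+\omega)=e^{\eta(\omega)w}\,G(t)\qquad(\omega\in\Lambda).
\end{equation}
We claim that $G$ is holomorphic at every $t_0\in\C$.\par

Suppose first that $t_0\notin\Q\Lambda$. If $d_i\ne0$ then $C\subset D_i$. Since the $D_i$ meet
transversally, the equivariant map $T_W|_C\to\bigoplus_{d_i\ne0}\OO(D_i)|_C$ is surjective. So
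these $D_i+d_it$ may be taken as some of the roots $x_j+m_jt$, with distinct indices $j$. Use
$\Phi(x,z)J(x,\alpha_i)=\Phi(x,\alpha_i)$ for each of them. Every factor of $G_C$ which depends on
$t$ then has the form $\Phi(x+mt,\alpha)$ with $m$ a nonzero integer, and is holomorphic at $t_0$.\par

Suppose next that $t_0$ has finite order $N\ge1$ in $\C/\Lambda$, and put $\omega=Nt_0$. Let $M$
be a component of the fixed locus of $\mu_N\subset\C^*$. It is smooth, proper and
$\C^*$-invariant, and every $C$ lies in exactly one such $M$. Split $T_W|_M$ into eigenbundles of
$\mu_N$; the invariant one is $T_M$. Let $\xi_j$ be their $\C^*$-equivariant Chern roots and
$\bar m_j\in\{0,\ldots,N-1\}$ the corresponding weights of $\mu_N$. Define $\delta_i$ and
$\bar d_i$ in the same way from $\OO(D_i)|_M$. Then
$$
\Theta=\prod_{\bar m_j=0}\xi_j\Phi(\xi_j,z)\prod_{\bar m_j\ne0}\Phi(\xi_j+\bar m_jt_0,z)
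\prod_i J(\delta_i+\bar d_it_0,\alpha_i)
$$
is a power series in equivariant Chern classes. Indeed $\bar m_jt_0\notin\Lambda$ when
$\bar m_j\ne0$, and $\bar d_it_0+z\notin\Lambda$ because $z\notin\Q\Lambda$.\par

On $C\subset M$ we have $\xi_j=x_j+m_ju$ and $\delta_i=D_i+d_iu$, with $m_j\equiv\bar m_j$ and
$d_i\equiv\bar d_i$ modulo $N$. Also $e(N_{C/M})$ is the product of the $\xi_j$ with $\bar m_j=0$
and $m_j\ne0$. Since $(m_j-\bar m_j)t_0$ and $(d_i-\bar d_i)t_0$ are integer multiples of
$\omega$, (\ref{per}) gives an equality of Laurent series in $u$:
$$
G_C(t_0+u)=e^{\eta(\omega)(w-\bar w)/N}\,\frac{\Theta|_C}{e(N_{C/M})},\qquad
\bar w=z\sum\nolimits_j\bar m_j+\sum\nolimits_i\bar d_i(\alpha_i-z).
$$
The exponential factor depends on $M$ but not on $C$. So by (\ref{loc}) the sum of the terms of
$G$ with $C\subset M$ has no pole at $t_0$. This proves the claim. For $t_0=0$ we have $M=W$, and
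the same formula gives $G(0)=p_*\E(W;\alpha)$.\par

By (\ref{per}) and (\ref{quasi}), the function
$G(t)/\Phi(t,w)=G(t)\sigma(t)\sigma(w)/\sigma(t+w)$ is elliptic. It has at most one simple pole
modulo $\Lambda$, so it is constant. It vanishes at $t=0$ because $w\notin\Lambda$. Hence $G=0$.
\hfill QED\\

\centerline{\bf \S3 The Change of Variable Formula as a Residue}\medskip

We need resolution of singularities in the following form. Let $W_0$ be a proper $\C^*$-variety
and $\Gamma$ the support of an invariant effective Cartier divisor. There is an equivariant
resolution $W\to W_0$ in which the preimage of $\Gamma$ is snc, and which is an isomorphism over
the open set where $W_0$ is smooth and $\Gamma$ is snc. See \cite[Theorem 3.1]{BM} and
\cite[Theorem 1.2]{BV}. Equivariance follows from the functoriality in \cite[Remarks 1.3(3)]{BV},
applied to the action and the projection $\C^*\times W_0\to W_0$.\par

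If $X$ is smooth and proper and $B=\sum(1-r_i)B_i$ is a $\Q$-divisor with snc support and all
$r_i>0$, let $\E(X,B)$ denote the elliptic class with labels $r_iz$. Components with coefficient
zero do not affect it.\par\medskip

\n{\bf Theorem 3.1} (Formula for Pairs) {\it Let $(X,B)$ be as above and let $\phi:Y\to X$ be a
birational morphism with $Y$ smooth and projective. Suppose that the union $S$ of
$\phi^{-1}({\rm Supp}\,B)$ and the exceptional divisors is snc. Write
$K_Y+B_Y=\phi^*(K_X+B)$. Then $\phi_*\E(Y,B_Y)=\E(X,B)$.}\par\medskip

\n{\it Proof. Step 1: the variety $W$.} Embed $Y$ in a projective space. As $X$ is smooth,
$\phi^{-1}$ is given by a linear system whose base ideal $I$ vanishes only in codimension at least
two. Being the closure of the graph of $\phi^{-1}$, $Y$ is the blow-up of $I$, and $I\OO_Y$
defines an exceptional divisor.\par

Let $\C^*$ act on $X\times\PP^1$ by scaling the coordinate $s$ of $\PP^1$, and put
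$$
\Delta=B\times\PP^1+X\times\{0\}+X\times\{\infty\}.
$$
Let $W_0$ be the blow-up of $X\times\PP^1$ along the subscheme $V(I)\times\{0\}$, and let
$\Gamma$ be the preimage of ${\rm Supp}\,\Delta$. Over an affine open set
${\rm Spec}\,R\subset X$, the chart of $W_0$ belonging to a nonzero $g\in I$ has coordinate ring
$$
R[s][I/g,\,s/g]=R[I/g][v],\qquad s=gv,
$$
and $R[I/g]$ is the ring of the corresponding chart of $Y$. So these charts form an open set
$L\subset W_0$ which is a line bundle over $Y$. Its zero section is the strict transform of
$X\times\{0\}$. In $L$, the divisor $\Gamma$ consists of the zero section and the preimages of
some components of $S$, so it is snc there.\par

Resolve $(W_0,\Gamma)$ as above. This changes nothing in $L$ or where $s\ne0$. We obtain
$\pi:W\to X\times\PP^1$ and an invariant morphism $p:W\to X$. Let $D_i$ be the components of the
snc divisor $\pi^{-1}({\rm Supp}\,\Delta)$. They include all $\pi$-exceptional divisors, and also
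the strict transforms $D_0\cong Y$ and $D_\infty\cong X$ of $X\times\{0\}$ and
$X\times\{\infty\}$, which are disjoint.\par\smallskip

\n{\it Step 2: the labels.} Define $r_i\in\Q$ and $\nu_i\in\mathbb{Z}$ by
$$
K_W+\sum(1-r_i)D_i=\pi^*(K_{X\times\PP^1}+\Delta),\qquad {\rm div}(s)=\sum\nu_iD_i.
$$
Explicitly, if $\ell B$ is integral and $\theta$ is a local generator of $\ell(K_X+B)$, the
pull-back of $\theta\otimes(ds/s)^\ell$ to $W$ has divisor $\ell\sum(r_i-1)D_i$. We have
$(r_0,\nu_0)=(0,1)$ and $(r_\infty,\nu_\infty)=(0,-1)$. All other $r_i$ are positive, because
$\Delta$ is snc with coefficients at most one and its two components of coefficient one are
disjoint \cite[Corollary 2.31]{KM}.\par

At every fixed point of $W$, in the notation of Theorem A,
\begin{equation}\label{wts}
\sum m_j+\sum(r_i-1)d_i=0,\qquad \sum\nu_id_i=1.
\end{equation}
The first equality holds because $\theta\otimes(ds/s)^\ell$ is an invariant generator of
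$\ell(K_W+\sum(1-r_i)D_i)$ near the point. For the second, $\OO(\sum\nu_iD_i)$ is generated
everywhere by the eigenfunction $1/s$. So its weight is the same at all fixed points, and on $D_0$
it is $1$.\par

For small $w\ne0$ give $D_i$ the label $\alpha_i=r_iz+\nu_iw$, which is not in $\Lambda$. By
(\ref{wts}), $z\sum m_j+\sum d_i(\alpha_i-z)=w$ at every fixed point. Theorem A gives
\begin{equation}\label{zero}
p_*\big(J(D_0,w)\,J(D_\infty,-w)\,F(w)\big)=0,
\end{equation}
where
$$
F(w)=\prod\nolimits_j x_j\Phi(x_j,z)\prod\nolimits_{i\ne0,\infty}J(D_i,r_iz+\nu_iw).
$$

\n{\it Step 3: the residue at $w=0$.} The class $F(w)$ is holomorphic at $w=0$, since
$r_iz\notin\Lambda$ for $i\ne0,\infty$. From $J(0,\alpha)=1$ and $D_0\cdot D_\infty=0$ we get
$$
J(D_0,w)\,J(D_\infty,-w)=J(D_0,w)+J(D_\infty,-w)-1.
$$
Finally $J(x,\pm w)$ has a simple pole at $w=0$ with residue $\pm h(x)$, where
$h(x)=1/\Phi(x,z)=x+\cdots$. So the residue of (\ref{zero}) reads
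\begin{equation}\label{ends}
p_*\big(h(D_0)F(0)\big)=p_*\big(h(D_\infty)F(0)\big).
\end{equation}

Let $D$ be $D_0$ or $D_\infty$. By the normal bundle sequence, $h(D)\prod x_j/h(x_j)$ is the
push-forward from $D$ of $\prod y_j/h(y_j)$, where the $y_j$ are the Chern roots of $T_D$. Near
$D_\infty$ everything is a product, so the right side of (\ref{ends}) is $\E(X,B)$. On $L$ we have
$\theta\otimes(ds/s)^\ell=\theta\otimes(dv/v)^\ell$, because $dg$ wedges to zero with a top form
of $Y$. Hence the $D_i$ other than $D_0$ which meet $L$ are there the preimages of distinct
components of $S$, and $\sum_{i\ne0}(1-r_i)D_i|_L$ is the pull-back of $B_Y$. So the left side of
(\ref{ends}) is $\phi_*\E(Y,B_Y)$. \hfill QED\par\medskip

\n{\it Proof of Theorem B.} For a log resolution $\phi:Y\to X$ write $K_{Y/X}=\sum e_iE_i$.
Collecting the exponential factors gives
$$
\prod\nolimits_i A(E_i,e_i+1)\,K_\varphi(T_Y)=e^{\kappa\,\phi^*K_X}\,\E(Y,-K_{Y/X}).
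$$
By the projection formula it suffices to show that $\phi_*\E(Y,-K_{Y/X})$ is independent of $Y$.
Let $Y_1$ and $Y_2$ be two log resolutions. By Chow's lemma and Hironaka's theorem, a smooth
projective $Y$ dominates both, in such a way that $Y\to X$ is an open immersion outside an snc
divisor. Theorem 3.1 applies to $Y\to Y_j$ with $B=-K_{Y_j/X}$, and in both cases
$B_Y=-K_{Y/X}$. Pushing forward to $X$ finishes the proof. \hfill QED\par\medskip

\n{\bf Remark 3.2} (Normal crossings are needed) Let $X$ be a projective threefold whose only
singular point is $y_1^2+y_2^2+y_3^2+y_4^3=0$, and let $\chi_0$ be the Euler number of its smooth
part. Blowing up the point gives a resolution whose exceptional divisor is a quadric cone, with
$e_1=1$. Blowing up the vertex of the cone then gives a log resolution, with $e_2=4$. Take
$\kappa=0$, $z=1$ and let the periods tend to infinity. The integrand tends to
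$c(T_Y)\prod(1+E_i/(e_i+1))/(1+E_i)$. Its integral is $\chi_0+3-\frac42=\chi_0+1$ on the first
resolution and $\chi_0+\frac22+\frac15+\frac2{10}=\chi_0+\frac75$ on the second.\\

\centerline{\bf \S4 Two Resolutions of a Cubic}\medskip

We prove Theorem C with the classical pair of small resolutions of a determinantal hypersurface
(see \cite{Kustarev} for such resolutions in cobordism). Let $l_1,l_2$ be general linear forms and
$q_1,q_2$ general quadratic forms on $\PP^{n+1}$. With new coordinates $(u_1:u_2)$ and $y$, put
\begin{align*}
X_n&=\{u_1l_1+u_2l_2=u_1q_1+u_2q_2=0\}\subset\PP^{n+1}\times\PP^1,\\
V&=\{yl_1=q_1,\ yl_2=q_2\}\subset\PP^{n+2}.
\end{align*}
Thus $X_n$ is a general complete intersection of bidegrees $(1,1)$ and $(2,1)$, and $V$ is the
intersection of two general quadrics through the point $P$ at which only $y$ is nonzero. Both are
smooth and connected, by Bertini's theorem and, at $P$, by the independence of $l_1$ and $l_2$.
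Let $X_n'$ be the blow-up of $V$ at $P$, with exceptional divisor $E$.\par

The first projection and the projection from $P$ map $X_n$ and $X_n'$ to the cubic
$\{l_1q_2=l_2q_1\}\subset\PP^{n+1}$. Both maps are isomorphisms over $l_1\ne0$. Let $H$ and $H_V$
be the hyperplane classes of $\PP^{n+1}$ and $\PP^{n+2}$. By adjunction,
$$
K_{X_n}=(1-n)H,\qquad K_{X_n'}=(1-n)(H_V-E)=(1-n)H.
$$
Hence $X_n$ and $X_n'$ are $K$-equivalent.\par

The class $\sum x_j^n$ is additive in exact sequences. If $U$ is the point class of $\PP^1$, so
that $U^2=0$, then
\begin{align*}
s_n(X_n)&=\int_{\PP^{n+1}\times\PP^1}(H+U)(2H+U)\big[(n+2)H^n-(H+U)^n-(2H+U)^n\big]\\
&=3(n+1-2^n)-2n(1+2^{n-1})=(n+3)(1-2^n).
\end{align*}
In the same way $s_n(V)=4(n+3-2^{n+1})$. Blowing up a point multiplies the total Chern class by
$(1+E)(1-E)^n$ \cite[Example 15.4.2]{Fulton}, and $\int E^n=(-1)^{n-1}$. Therefore
$$
s_n(X_n')=4(n+3-2^{n+1})-n-(-1)^n.
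$$
Subtracting gives Theorem C. \hfill QED\\

\centerline{\bf \S5 $K$-equivalence and the Proof of Theorem D}\medskip

Let $X$ and $X'$ be smooth, proper and $K$-equivalent. We may take the common model $Y$ to be a
log resolution of both. The divisors $K_{Y/X}$ and $K_{Y/X'}$ are effective and $\Q$-linearly
equivalent. An effective exceptional divisor is the only member of its linear system, so they are
equal. Every exceptional divisor over a smooth variety has $e_i>0$, so $X$ and $X'$ give the same
data $(Y,E_i,e_i)$. By Theorem B the polynomials $\varphi(X)$ and $\varphi(X')$ agree on a dense
subset of $\C^4$. Hence $\varphi(X)=\varphi(X')$.\par

Let $\Omega=\bigoplus\Omega_n$ be the rational complex cobordism ring, graded by complex
dimension. We recall its structure, due to Milnor and Novikov \cite[Chapter VII]{Stong}. The Chern
numbers of degree $n$ form a basis of the dual of $\Omega_n$. If $M_n\in\Omega_n$ satisfies
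$s_n(M_n)\ne0$ for each $n\ge1$, then $\Omega$ is the polynomial ring $\Q[M_1,M_2,\ldots]$. By
Theorem C and the equality $s_n(\PP^n)=n+1$, we may take
$$
M_n=[\PP^n]\quad(n\le4),\qquad M_n=[X_n']-[X_n]\quad(n\ge5).
$$
Let $I_K\subset\Omega$ be the span of all differences of $K$-equivalent smooth proper varieties,
and $I_K^{\rm proj}$ the span of those of projective ones. Both are ideals, since $\Omega$ is
spanned by products of projective spaces. So
\begin{equation}\label{chain}
(M_5,M_6,\ldots)\subset I_K^{\rm proj}\subset I_K\subset\ker\varphi.
\end{equation}

Integrating (\ref{ode}) gives
$$
\log\frac{f(x)}{x}=\sum\nolimits_{j\ge1}\lambda_jx^j
=kx+\frac a2x^2+\frac b6x^3+\Big(\frac{a^2}4-\frac{g_2}{40}\Big)x^4+\cdots,
$$
so $\lambda_1,\ldots,\lambda_4$ are free generators of $\Q[k,a,b,g_2]$. Now $\varphi(\PP^n)$ is
the coefficient of $x^n$ in $(x/f(x))^{n+1}$, which is $-(n+1)\lambda_n$ plus a polynomial in
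$\lambda_1,\ldots,\lambda_{n-1}$. Hence $\varphi$ maps $\Q[M_1,\ldots,M_4]$ isomorphically onto
$\Q[k,a,b,g_2]$. It follows that all the inclusions in (\ref{chain}) are equalities, and that
$\Omega/I_K\cong\Q[k,a,b,g_2]$. A combination of Chern numbers is a linear form on $\Omega$. It is
invariant exactly when it vanishes on $I_K=I_K^{\rm proj}$, that is, when it factors through
$\varphi$. This proves (1).\par

The first assertion of (2) follows from Theorem B by taking degrees. Conversely, let $\psi$ be a
genus for which some series $A(x,r)$ make the integral independent of the log resolution. For
smooth $X$ the identity map is a log resolution, so the integral equals $\psi(X)$. Since
$K$-equivalent smooth varieties give the same data $(Y,E_i,e_i)$, the genus $\psi$ vanishes on
$I_K$. Therefore $\psi$ is the composite of $\varphi$ with a ring homomorphism defined on
$\Q[k,a,b,g_2]$. \hfill QED

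\begin{thebibliography}{99}

\bibitem{AKMW} D. Abramovich, K. Karu, K. Matsuki and J. W\l odarczyk; {\it Torification and
factorization of birational maps}, J. Amer. Math. Soc. {\bf 15} (2002), 531--572.

\bibitem{BM} E. Bierstone and P. Milman; {\it Resolution except for minimal singularities I},
Adv. Math. {\bf 231} (2012), 3022--3053, arXiv:1107.5595.

\bibitem{BV} E. Bierstone and F. Vera Pacheco; {\it Resolution of singularities of pairs
preserving semi-simple normal crossings}, RACSAM {\bf 107} (2013), 159--188, arXiv:1109.3205.

\bibitem{BL} L. Borisov and A. Libgober; {\it Elliptic genera of singular varieties},
Duke Math. J. {\bf 116} (2003), 319--351.

\bibitem{BL2} L. Borisov and A. Libgober; {\it McKay correspondence for elliptic genera},
Ann. of Math. {\bf 161} (2005), 1521--1569.

\bibitem{BT} R. Bott and C. Taubes; {\it On the rigidity theorems of Witten},
J. Amer. Math. Soc. {\bf 2} (1989), 137--186.

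\bibitem{EG} D. Edidin and W. Graham; {\it Localization in equivariant intersection theory and
the Bott residue formula}, Amer. J. Math. {\bf 120} (1998), 619--636.

\bibitem{Fulton} W. Fulton; {\it Intersection Theory}, 2nd ed., Springer 1998.

\bibitem{HanLiu} F. Han and K. Liu; {\it Double complexes and elliptic classes of $K$-equivalent
compact complex manifolds}, arXiv:2612.45114.

\bibitem{Hirzebruch} F. Hirzebruch; {\it Elliptic genera of level $N$ for complex manifolds}, in
Differential Geometrical Methods in Theoretical Physics, Kluwer 1988, 37--63.

\bibitem{Hohn} G. H\"ohn; {\it Komplexe elliptische Geschlechter und $S^1$-\"aquivariante
Kobordismustheorie}, Diplomarbeit, Bonn 1991.

\bibitem{KM} J. Koll\'ar and S. Mori; {\it Birational Geometry of Algebraic Varieties},
Cambridge University Press 1998.

\bibitem{Krichever} I. Krichever; {\it Generalized elliptic genera and Baker--Akhiezer functions},
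Math. Notes {\bf 47} (1990), 132--142.

\bibitem{Kustarev} A. Kustarev; {\it Complex cobordisms and singular manifolds arising from Chern
classes}, arXiv:0807.4894.

\bibitem{HLiu} H. Liu; {\it Invariance of elliptic genus under wall-crossing}, arXiv:2405.12587.

\bibitem{Stong} R. Stong; {\it Notes on Cobordism Theory}, Princeton University Press 1968.

\bibitem{Totaro} B. Totaro; {\it Chern numbers for singular varieties and elliptic homology},
Ann. of Math. {\bf 151} (2000), 757--791.

\bibitem{Waelder1} R. Waelder; {\it Equivariant elliptic genera}, Pacific J. Math. {\bf 235}
(2008), no.~2, arXiv:math/0603521.

\bibitem{Waelder2} R. Waelder; {\it Rigidity of differential operators and Chern numbers of
singular varieties}, in Topology of Stratified Spaces, MSRI Publ. {\bf 58} (2011),
arXiv:0902.4518.

\bibitem{Wang} C.-L. Wang; {\it $K$-equivalence in birational geometry and characterizations of
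complex elliptic genera}, J. Algebraic Geom. {\bf 12} (2003), 285--306, arXiv:math/0103063.

\bibitem{Wlo1} J. W\l odarczyk; {\it Birational cobordisms and factorization of birational maps},
J. Algebraic Geom. {\bf 9} (2000), 425--449.

\bibitem{Wlo2} J. W\l odarczyk; {\it Toroidal varieties and the weak factorization theorem},
Invent. Math. {\bf 154} (2003), 223--331.

\end{thebibliography}

\end{document}
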